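\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\co}{\searrow}
\newcommand{\cto}{\rightsquigarrow}
\newcommand{\eq}{\sim_{Q^{**}}}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{A complete Morse theory for group presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez proved that acyclic matchings on the subdivided standard complex of a group presentation produce $Q^{**}$-equivalent presentations. We strengthen this implication to a characterization. To each finite presentation $\cP$ we associate an explicit compact 3-dimensional polyhedron whose spines of dimension at most 2 are, up to PL homeomorphism, exactly the 2-polyhedra that 3-deform to the standard complex of $\cP$. The Morse presentations of its iterated barycentric subdivisions are exactly the presentations $Q^{**}$-equivalent to $\cP$, and no complex of dimension 2 has this property. For the trivial class, the polyhedron is the product of two triods and an interval. We also trivialize further infinite families of Gordon's potential counterexamples to the Andrews--Curtis conjecture.
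\end{abstract}

\subjclass[2020]{57Q10, 57Q70, 57M07, 20F05}
\keywords{discrete Morse theory, 3-deformations, spines, Andrews--Curtis conjecture}

\maketitle

Two finite group presentations are \emph{$Q^{**}$-equivalent}, written $\cP\eq\cQ$, if they are connected by operations of the following kinds:
\begin{enumerate}
\item invert a relator;
\item multiply a relator on the right by another one;
\item conjugate a relator;
\item introduce a generator $x$ together with the relator $x$, or undo this;
\item apply an automorphism of the free group to all the relators.
\end{enumerate}
The resulting classes correspond to the 3-deformation classes of finite connected 2-complexes \cite{Wr}, \cite[Ch.~I]{HMS}. The Andrews--Curtis conjecture \cite{AC}, in the stable form considered here, predicts that all balanced presentations of the trivial group lie in one class. It is open even for very small complexes \cite{FM}.

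Fern\'andez \cite{Fe} approached this problem through discrete Morse theory. She showed that a regular $n$-complex $K$ with an acyclic matching $M$ $(n+1)$-deforms to its Morse complex. For $n=2$ she described the Morse complex by a computable \emph{Morse presentation} $\cQ_{K,M}$. Thus matchings on the subdivided standard complex $K_\cP$ yield presentations in the class of $\cP$, with no need to list the intermediate operations. Her theorem does not say which members of the class can be obtained from matchings.

In this article we show that all of them can, once $K_\cP$ is replaced by a fixed 3-dimensional expansion. We construct from $\cP$ a compact polyhedron $Z_\cP=U_\cP\times I$ that collapses onto a homeomorphic copy of \emph{every} 2-polyhedron in the 3-deformation class of $K_\cP$ (Theorem \ref{main}). We deduce that
\[
\cQ\eq\cP\iff \cQ\text{ is a Morse presentation of }\sd^r Z_\cP\text{ for some }r,
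\]
where $\sd^r$ is the $r$-th barycentric subdivision (Theorem \ref{complete}). The presentation $\cQ$ itself appears, without stabilization or change of basis. The dimension is optimal: the subdivisions of a 2-complex never produce a whole class, even if the construction is iterated (Proposition \ref{optimal}). For the empty presentation $Z_\cP=Y\times Y\times I$, where $Y$ is the triod. Hence the Andrews--Curtis conjecture holds if and only if every contractible 2-polyhedron is a spine of this union of nine cubes. We do not decide the conjecture, and we treat only the case $n=2$ of Fern\'andez's theorem.

The closest earlier results concern Zeeman's conjecture. Kreher and Metzler \cite{KM} proved that a 2-polyhedron $L$ which 3-deforms to a point has a 2-dimensional expansion whose product with $I$ is collapsible. Melikhov and Zaj\k{a}c \cite{MZ} deduced that such an $L$ is a spine of some product of three trees. In both statements the 3-dimensional polyhedron depends on $L$; ours depends only on the class, which may be arbitrary. Li \cite{Li} showed that every compact connected 3-manifold with nonempty boundary embeds in $Y\times Y\times I$. The idea of carrying out local moves by collapses inside a cylinder comes from \cite{KM} and from the work of Gillman--Rolfsen \cite{GR} and Matveev \cite{Ma} on standard polyhedra. Dynnikov \cite{Dy} has recently used collapses of one cylinder onto another to prove that the conjectures of Zeeman and Andrews--Curtis are equivalent. We also borrow the arc presentations of knot theory \cite{Cr} and the classical use of a third page to remove crossings.

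Section \ref{sec:top} constructs $Z_\cP$ and determines its spines. Section \ref{sec:morse} translates the result into matchings and proves optimality. In Section \ref{sec:AC} we turn to the Andrews--Curtis conjecture and, by a separate elementary argument, extend the trivializations of Gordon's presentations given in \cite{Fe,Sh}. Appendix \ref{app} proves a statement about links that is needed in Section \ref{sec:top}.

\section{Universal polyhedra and Whitehead deformations}\label{sec:top}

We work in the PL category \cite{RS}. Polyhedra are compact, surfaces may be non-orientable, and a \emph{2-polyhedron} is a connected polyhedron of dimension at most 2. We denote by $\cP_L$ the presentation read from a triangulation of a 2-polyhedron $L$ and a spanning tree. Then $L$ 3-deforms to $K_\cP$ if and only if $\cP_L\eq\cP$ \cite{Wr,HMS}.

If $X$ collapses to $X'$ we write $X\co X'$ and call $X'$ a \emph{spine} of $X$. We write $X\cto X'$ if $X$ has a spine homeomorphic to $X'$, and add ``rel $C$'' if the spine contains $C$ and the homeomorphism fixes it. This relation is transitive. The following standard facts will be used without further mention.
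\begin{itemize}
\item If $X\co X'$ and $V\cap X\subseteq X'$, then $V\cup X\co V\cup X'$.
\item If $X\co X'$ and $V'\subseteq V$, then $X\times V\co (X'\times V)\cup (X\times V')$.
\item A cone collapses to any subcone, and a 2-disc to any subdisc.
\end{itemize}

Let $I=[0,1]$. A \emph{fin} on an arc $\alpha$ is a square $I\times\alpha$ attached along $0\times\alpha$. Suppose that a square $I\times\alpha$ meets the rest of a polyhedron only in $\{0,1\}\times\alpha$, and let $\beta\subseteq\alpha$ be a subarc. The square collapses onto the union of $0\times\alpha$ and the trapezoid with bases $0\times\beta$ and $1\times\alpha$. We call this \emph{trimming} the square to $\beta$. While trimming, we may also retain a small fin on a subarc of $0\times\alpha$ disjoint from $0\times\beta$.

A single fin contains as many fins as we need. This is why one compact polyhedron will suffice for arbitrarily long deformations.

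\begin{lemma}\label{fins}
Let $S$ be a connected surface with a fin on an arc $\alpha\not\subseteq\partial S$, and let $\beta_1,\dots,\beta_k$ be disjoint arcs in the interior of $S$. Then
\[
S\cup(\text{fin on }\alpha)\cto S\cup(\text{fins on }\beta_1,\dots,\beta_k),
\]
by a homeomorphism whose restriction to $S$ is isotopic to the identity rel $\partial S$.
\end{lemma}

\begin{proof}
A fin collapses to fins on any disjoint subarcs of its base. So we may assume that $\alpha$ is interior. Some interior arc contains all the $\beta_i$, and any two interior arcs are ambient isotopic rel $\partial S$. Move $\alpha$ to that arc and collapse again.
\end{proof}

\begin{definition}
Let $B$ be a 2-polyhedron. A \emph{link} $c\subseteq B$ is a finite union of disjoint circles. We let $W(B,c)$ be $B\times I$ with a disc attached along each component of $c\times1$. For a union $A\subseteq B$ of disjoint annuli, $W(B,A)$ is $B\times I$ with a 2-handle $D^2\times I$ attached along each component of $A\times1$.

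If a disc $D\subseteq B$ meets $c$ exactly in an arc of $\partial D$, replacing that arc by the complementary arc of $\partial D$ is a \emph{disc move}.

Suppose that $A$ lies in the interior of a surface $F\subseteq B$, and that an arc $\lambda$ in the interior of $F$ joins two cores $c_i\neq c_j$ of $A$ and otherwise misses the cores. A regular neighbourhood of $c_i\cup\lambda\cup c_j$ in $F$ is a pair of pants. A \emph{slide} replaces $c_i$ by the boundary circle that runs along $\lambda$, and $A$ by a regular neighbourhood in $F$ of the new system of curves.
\end{definition}

\begin{lemma}\label{moves}
\begin{enumerate}
\item[(a)] If $B\co B'\supseteq c$, then $W(B,c)\co W(B',c)$. If $c$ is the union of the cores of $A$, then $W(B,A)\co W(B,c)$.
\item[(b)] If $U$ is obtained from $B$ by attaching a disc along one boundary circle of each component of $A$, then $U\times I\cto W(B,A)$.
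\item[(c)] If $c$ and $c'$ differ by a disc move, then $W(B,c)\cto W(B,c')$.
\item[(d)] If $A'$ is obtained from $A$ by a slide, then $W(B,A)\cto W(B,A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), replace $I$ by $[-1,2]$ and let $D_i$ be the disc attached to $A_i$. Collapse $D_i\times[-1,2]$ to $(\partial D_i\times[-1,2])\cup(D_i\times[1,2])$, and then $B\times[0,2]$ to $(B\times0)\cup(A\times[0,2])$. Each set $(A_i\times[0,2])\cup(D_i\times[1,2])$ is a 3-ball attached to $B\times[-1,0]$ along the annulus $A_i\times0$ in its boundary, that is, a 2-handle.

For (c), replace $I$ by $[-1,1]$. Since $c\cup D\co c'$, we have
\[
B\times I\co (B\times0)\cup\big((c\cup D)\times I\big)\co (B\times0)\cup(c'\times I)\cup\big((c\cup D)\times1\big).
\]
The attached discs, together with $D\times1$ and $c'\times I$, form disjoint discs attached to $B\times[-1,0]$ along $c'\times0$.

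For (d), the 3-manifolds $W(F,A)$ and $W(F,A')$ differ by a handle slide, so they are homeomorphic rel $F\times0$. Therefore
\[
W(B,A)\cto (B\times[-1,0])\cup W(F,A)\cong (B\times[-1,0])\cup W(F,A').
\]
Now collapse $F\times I$ to $(F\times0)\cup(A'\times I)$ and absorb $A'\times I$ into the handles.
\end{proof}

We next construct the universal polyhedron. Let $\Gamma_n$ be the graph obtained from the segment $[0,2n+1]$, with vertices at the integers, by adding a second edge from $2i-1$ to $2i$ for $1\leq i\leq n$. It is a chain of $n$ disjoint circles $O_1,\dots,O_n$. With base point $b=1/2$, its fundamental group is free on $x_1,\dots,x_n$, where $x_i$ runs along the segment to $O_i$, around it, and back. A \emph{whisker} is a new edge attached by one end. Let $\widehat\Gamma_n$ be $\Gamma_n$ with a whisker at the midpoint of each edge.

Let $Y$ be the cone on three points and let $J\cong[0,1]$ be the union of two of its legs. Set
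\[
B_n=\widehat\Gamma_n\times Y\ \supseteq\ \Gamma_n\times J\ \supseteq\ R=[0,b]\times J.
\]
We call the second coordinate the \emph{height}. A link in $\Gamma_n\times J$ is \emph{interior} if it misses $\Gamma_n\times\partial J$ and $\{0,2n+1\}\times J$. Points of these two sets are never interior points of a disc in $\Gamma_n\times J$.

An element $w\neq1$ of $\pi_1(\Gamma_n,b)$ is represented by a locally injective path $\gamma\colon I\to\Gamma_n$. It meets $[0,b]$ only at its ends and does not enter the last edge. For $\delta>0$ and small $\epsilon>0$, the map
\[
I\times I\to\Gamma_n\times J,\qquad (s,u)\mapsto\big(\gamma(s),\,t+\delta(s+\epsilon u)\big)
\]
is an embedding, because two points with the same image satisfy $|s-s'|\leq\epsilon$. We call its image a \emph{ribbon} for $w$. By the choice of $t$ and $\delta$, it can be confined to any interval of heights. Both of its ends are glued to $b\times J$ in the increasing direction, so its union with $R$ is a M\"obius band.

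\begin{definition}\label{def:Z}
Let $\cP=\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$; if $n=0<m$, first apply operation (4). Write $r_i=u_iv_i$ with $u_i,v_i\neq1$. Let $F_\cP$ be the surface formed by $R$ and ribbons for $u_1,v_1,\dots,u_m,v_m$, placed in successive disjoint intervals of heights. The cores of the ribbons for $u_i$ and $v_i$ have their ends at heights $t_1<t_2<t_3<t_4$. Join $t_2$ to $t_3$ and $t_4$ to $t_1$ by nested arcs in $R$. This gives disjoint simple closed curves $c_i$ representing the $r_i$. They are two-sided, since each crosses two ribbons. Let $A_\cP$ be their regular neighbourhood in the interior of $F_\cP$. Attach a disc to $B_n$ along one boundary circle of each annulus of $A_\cP$, call the result $U_\cP$, and define
\[
Z_\cP=U_\cP\times I.
\]
\end{definition}

Since $\widehat\Gamma_0=Y$, the empty presentation gives $Y\times Y\times I$. We now realize the operations on presentations by collapses of $Z_\cP$, starting with (4).

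\begin{lemma}\label{stab}
Let $A\subseteq\Gamma_n\times J$ be a union of disjoint annuli missing $(2n,2n+1]\times J$, and let $H\subseteq J$ be a closed interval. Then
\[
W(B_n,A)\cto W\big(B_{n+1},\,A\cup(O_{n+1}\times H)\big).
\]
\end{lemma}

\begin{proof}
Let $e$ be the last edge of $\Gamma_n$, let $v=2n$, and let $\widehat e$ be $e$ with its whisker. Replacing $\widehat e$ by a copy of $\widehat\Gamma_1$ turns $\widehat\Gamma_n$ into $\widehat\Gamma_{n+1}$. We claim that
\begin{equation}\tag{$*$}\label{cap}
\widehat e\times I\cto(\widehat\Gamma_1\times I)\cup D\quad\text{rel }v\times I,
\end{equation}
where $D$ is a disc attached along $O_1\times1$.

By Lemma \ref{fins}, replace the fin of the square $e\times I$ by fins on six arcs $s_i\times[\frac14,\frac34]$, with $v<s_1<\dots<s_6$ interior to $e$. Narrow the square to $e\times[\frac14,\frac34]$ outside a small neighbourhood of $v\times I$. The result is homeomorphic rel $v\times I$ to $T\times I$, where $T$ is $e$ with a whisker at each $s_i$.

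Let $\pi\subseteq T$ be the arc joining the tips of the second and fifth whiskers. Four squares are attached to the disc $\Delta=\pi\times I$, along $s_i\times I$ for $2\leq i\leq5$. Trim them to arcs $\beta_2,\dots,\beta_5$ in the interior of $\Delta$. Any two systems of four disjoint parametrized interior arcs in a disc differ by a homeomorphism. So there is an annulus $S^1\times I$ in the interior of $\Delta$ having $\beta_2,\beta_3,\beta_5,\beta_4$ as parametrized fibres, in this cyclic order, and whose inner boundary is $S^1\times1$. Collapse $\Delta$ to the union of this annulus and the disc $D$ that it surrounds. This proves \eqref{cap}.

Multiply \eqref{cap} by $Y$ and collapse $D\times Y$ to $(\partial D\times Y)\cup(D\times H)$. The ball $D\times H$ is the required 2-handle.
\end{proof}

\begin{proposition}\label{slides}
Let $N\geq\max(n,1)$, and let $(w_1,\dots,w_l)$ be obtained from $(r_1,\dots,r_m,x_{n+1},\dots,x_N)$ by operations (1)--(3). Then $Z_\cP\cto W(B_N,c)$ for an interior link $c\subseteq\Gamma_N\times J$ whose components, suitably oriented, represent the conjugacy classes of $w_1,\dots,w_l$.
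\end{proposition}

\begin{proof}
By Lemma \ref{moves}(b), $Z_\cP\cto W(B_n,A_\cP)$. For each $i=n+1,\dots,N$ in turn, choose heights $h_1<\dots<h_6$ in an interval not yet used, and apply Lemma \ref{stab} with $H=[h_3,h_4]$. Enlarge the surface $F_\cP$ by
\[
\big(O_i\times[h_2,h_5]\big)\ \cup\ \big([b,2i-\tfrac12]\times([h_1,h_2]\cup[h_5,h_6])\big).
\]
This is an annulus with two strips that connect its two boundary circles to $R$. We obtain $Z_\cP\cto W(B_N,A)$, with $A$ in the interior of a connected surface $F\subseteq\Gamma_N\times J$.

The complement in $F$ of the cores of $A$ is connected if and only if the cores are independent in $H_1(F,\partial F;\ZZ/2)$. This holds because each core has a closed curve that meets it an odd number of times and misses the other cores. For the core representing $r_i$, take the one-sided curve through the ribbon for $u_i$. For a new core, take the curve through its two strips. The property is preserved by slides, which act by elementary operations on homology classes, and by adding ribbons to $F$.

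Operations (1) and (3) require no change of curves. Suppose that the current cores $c_i,c_j$ represent $\rho_i,\rho_j$, and that $\rho_i$ is to be replaced by $\rho_i\rho_j$. Choose $t<t'$ inside an unused interval of heights. In the connected surface obtained by cutting $F$ along the cores, take a proper arc $\alpha$ from $c_i$ to $(b,t)$. It joins different boundary circles, so it does not separate. Hence there is a disjoint proper arc $\alpha'$ from $(b,t')$ to $c_j$. Based by means of these arcs, the two cores represent $g\rho_ig^{-1}$ and $h\rho_jh^{-1}$ for some $g,h\in\pi_1(\Gamma_N,b)$.

Write $gh^{-1}$ as a product of $k$ nontrivial elements; this is possible both for $k=2$ and for $k=3$. Add ribbons for these elements at increasing heights, the core of the first starting at $(b,t)$ and that of the last ending at $(b,t')$. Join consecutive cores by arcs in $R$ close to $b\times J$. Together with $\alpha$ and $\alpha'$ they form an arc $\lambda$, and the slide along $\lambda$ replaces $c_i$ by a curve representing $g\rho_i\rho_j^{\pm1}g^{-1}$. Passing through a ribbon reverses local orientation, so $k=2$ and $k=3$ give opposite signs. One of them realizes operation (2).

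An unused interval of heights remains, so we can continue. The statement follows from Lemma \ref{moves}(d) and (a).
\end{proof}

The link so obtained is known only up to homotopy. The next result, proved in Appendix \ref{app}, shows that this is enough. Here we use the third leg of $Y$.

\begin{proposition}\label{homotopy}
Let $c,c'\subseteq\Gamma_N\times J$ be interior links whose components, suitably ordered and oriented, are freely homotopic. Then $W(B_N,c)\cto W(\Gamma_N\times J,c')$.
\end{proposition}

Operation (5) is accounted for by the following lemma.

\begin{lemma}\label{surfaces}
Let $N\geq1$, let $S'$ be a surface and let $\theta\colon S'\to\Gamma_N$ be a homotopy equivalence. Attach fins to $S'$ along finitely many disjoint interior arcs. The resulting polyhedron embeds as a spine of $\Gamma_N\times J$, in such a way that the projection $S'\to\Gamma_N$ is homotopic to $\theta$.
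\end{lemma}

\begin{proof}
Three squares meet along $v\times J$ for each branch vertex $v$ of $\Gamma_N$. Trim two of them to disjoint subarcs $\beta_1,\beta_2$. At one vertex, while trimming the second square, retain a fin on an arc in the interior of $\beta_1$. Thus $\Gamma_N\times J$ collapses to a connected surface $S$ with a fin on an interior arc. By Lemma \ref{fins}, it is enough to change $S$ into $S'$, with the right marking, while keeping one fin.

We first show that $S$ can be \emph{twisted} along any proper arc $a\cong[0,1]$, that is, cut along $a$ and reglued by the reflection. Let $[-1,1]\times a$ be a neighbourhood of $a=0\times a$. By Lemma \ref{fins}, place one fin on $0\times[\frac15,\frac45]$ and a spare one outside this neighbourhood. Trim $[-1,0]\times a$ to $0\times[\frac15,\frac25]$ and $[0,1]\times a$ to $0\times[\frac35,\frac45]$, and collapse the two free end segments of $a$. The two trapezoids and the fin form a strip from $-1\times a$ to $1\times a$. One side of it passes through $(-1,1)$, $(0,\frac25)$, $(0,\frac35)$ and $(1,0)$, so it is the twisted strip.

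Decompose $S$ as a disc with $N$ bands. The oriented cores of the bands determine a basis of $\pi_1(\Gamma_N)$, up to simultaneous conjugation. Twisting along an arc of the disc that cuts off two adjacent ends of bands interchanges these ends. Twisting across a band changes whether it is twisted. Neither operation changes the basis. So the cyclic order of the ends and the twisting of the bands can be prescribed freely.

In particular, we can make the final end of one band adjacent to the initial end of another, and slide the first band over the second. This changes only the decomposition of the surface, and it multiplies one basis element by another. Together with relabelling and reorienting bands, these changes generate all changes of basis, by Nielsen's theorem. Now decompose $S'$ as a disc with $N$ bands. We can reach the basis that it determines through $\theta$, and then its cyclic order and twisting. The evident homeomorphism then has the required homotopy class.
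\end{proof}

\begin{proposition}\label{target}
Let $L$ be a simplicial complex of dimension at most 2 and let $\theta\colon L^{(1)}\to\Gamma_N$ be a homotopy equivalence, with $N\geq1$. There is an interior link $c'\subseteq\Gamma_N\times J$, with one component homotopic to $\theta(\partial\tau)$ for each triangle $\tau$ of $L$, such that $W(\Gamma_N\times J,c')\cto L$.
\end{proposition}

\begin{proof}
Thicken $L^{(1)}$ to a surface $S$, with a disc $D_v$ for each vertex and a band $e\times[-1,1]$ for each edge. Choose a set $X_e\subseteq(-1,1)$ with one point for each triangle containing $e$, and draw the strands $e\times X_e$. For each corner of a triangle at $v$, join the two corresponding strands by an arc in $D_v$. We may assume that these arcs have only transverse double points. At each double point select a short piece of one of the two arcs, and take a proper arc $\alpha_v\subseteq D_v$, with ends on $\partial S$, containing all the selected pieces. Let $E_v\cong Y\times J$ be $D_v$ with a fin on $\alpha_v$. Lifting the selected pieces into the fins gives a link $c'$ in $B=S\cup\bigcup_vE_v$.

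Apply Lemma \ref{surfaces} to $S$ with an external collar added, and then collapse the collar. This embeds $B$ as a spine of $\Gamma_N\times J$. The components of $c'$ have the required homotopy classes, and $c'$ is interior because each of its points is interior to a disc in $B$. By Lemma \ref{moves}(a), it remains to show that $W(B,c')\cto L$.

The square $[-1,1]\times I$ is a cone from its centre. It collapses to the subcone $T_e$ on $X_e\times1$, which is a point if $X_e$ is empty. Hence
\[
e\times[-1,1]\times I\co(e\times T_e)\cup(\partial e\times[-1,1]\times I).
\]
After these collapses, $E_v\times I$ meets the rest of the polyhedron in a graph $\Lambda_v$, formed by one copy of $T_e$ for each edge at $v$ and by the corner arcs in $E_v\times1$. This graph is a subdivision of the link of $v$ in $L$. The block $E_v\times I\cong Y\times J\times I$ is a cone whose base contains $E_v\times1$ and $\partial D_v\times I$, so it collapses to the cone on $\Lambda_v$.

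We are left with a cone on each vertex link, a piece $e\times T_e$ for each edge and a disc for each triangle. They are glued exactly as in the decomposition of $L$ into neighbourhoods of its vertices, neighbourhoods of its edges and the remaining parts of its triangles.
\end{proof}

We can now prove the main topological result.

\begin{theorem}\label{main}
Let $\cP$ be a finite presentation and let $L$ be a 2-polyhedron. Then $L$ 3-deforms to $K_\cP$ if and only if $L$ is homeomorphic to a spine of $Z_\cP$.
\end{theorem}

\begin{proof}
Suppose that $\cP_L\eq\cP$. In a sequence of operations relating them, we may introduce all new generators at the start, omit their removal, and postpone the automorphisms to the end. Adding a generator to $\cP_L$ by (4) amounts to attaching a solid triangle to $L$ at a vertex. So there are a complex $L^+\co L$, an integer $N\geq\max(n,1)$ and a homotopy equivalence $\theta\colon(L^+)^{(1)}\to\Gamma_N$ with the following property: the loops $\theta(\partial\tau)$ represent a tuple obtained from $(r_1,\dots,r_m,x_{n+1},\dots,x_N)$ by (1)--(3). Let $c$ and $c'$ be the links given by Propositions \ref{slides} and \ref{target}. They satisfy the hypothesis of Proposition \ref{homotopy}, and therefore
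\[
Z_\cP\cto W(B_N,c)\cto W(\Gamma_N\times J,c')\cto L^+\co L.
\]

In particular $Z_\cP\cto K_\cP$. Since $\dim Z_\cP=3$, every spine of $Z_\cP$ 3-deforms to $K_\cP$, which is the converse.
\end{proof}

\section{$Q^{**}$-classes and Morse presentations}\label{sec:morse}

In this section we express Theorem \ref{main} in terms of matchings. Relators are regarded as elements of the free group. We identify presentations that differ only in the names of the generators, the order of the relators, or by conjugating or inverting relators, since a Morse presentation depends on such choices.

Let $K$ be a connected regular CW-complex of dimension at most 2 and let $M$ be an acyclic matching with one critical vertex. Deleting the open critical 2-cells leaves a complex $K^\circ$. It collapses along $M$ to a graph, which is the union of a spanning tree and the critical edges. So $\pi_1(K^\circ)$ is free on the critical edges. The \emph{Morse presentation} $\cQ_{K,M}$ has these generators, and its relators are the boundaries of the critical 2-cells. Fern\'andez \cite[Sect.~2]{Fe} computes it by a rewriting procedure and proves that $\cQ_{K,M}\eq\cP_K$.

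\begin{definition}
Let $Z$ be a connected regular CW-complex of dimension at most 3. An acyclic matching $M$ on $Z$ is \emph{admissible} if it has one critical vertex and no critical 3-cell. In that case, let $L_M$ be obtained by deleting the 3-cells and the 2-cells matched with them, and set $\cQ_{Z,M}=\cQ_{L_M,M}$.
\end{definition}

Note that $Z\co L_M$. Indeed, as long as 3-cells remain, one of their partners is a free face, for otherwise $M$ would have a cycle.

We need three facts about subdivisions of a finite simplicial complex $C$.
\begin{enumerate}
\item[(S1)] A polyhedral collapse of $|C|$ becomes simplicial in some subdivision of $C$ \cite[Ch.~3]{Ze}.
\item[(S2)] Every subdivision of $C$ is refined by some iterated derived subdivision of $C$, the new vertices not necessarily being barycentres \cite[Ch.~1]{Ze}.
\item[(S3)] If $C$ collapses simplicially to $C'$ and $D$ subdivides $C$, then $\sd D$ collapses simplicially to its restriction to $|C'|$ \cite{AB}.
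\end{enumerate}

\begin{theorem}\label{complete}
Let $\cP$ and $\cQ$ be finite presentations, and fix a triangulation of $Z_\cP$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cQ\eq\cP$;
\item[(b)] for some $r$, there is an admissible matching on $\sd^rZ_\cP$ with Morse presentation $\cQ$;
\item[(c)] such a matching exists for all sufficiently large $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (b). If $M$ is as in (b), then $L_M$ is a spine of $Z_\cP$. So $\cQ\eq\cP_{L_M}\eq\cP$, by \cite{Fe} and Theorem \ref{main}.

Assume (a). By Theorem \ref{main}, we may regard $K_\cQ$ as a spine of $Z_\cP$. By (S1)--(S3), for every large $r$ there is an $r$-th derived subdivision of $Z_\cP$ which collapses simplicially to $K_\cQ$ and in which the closed cells of $K_\cQ$ are subcomplexes. It is isomorphic to $\sd^rZ_\cP$.

Delete one open triangle from each 2-cell of $K_\cQ$, and collapse the other triangles of that cell along a spanning tree of its dual graph. The remaining graph deformation retracts to the bouquet $K_\cQ^{(1)}$. Delete one open edge from each circle of the bouquet and collapse the remaining tree to a vertex. The pairs removed in all these collapses form an admissible matching. Its critical edges represent the generators of $\cQ$. In the complement of the critical triangles, the boundary of each of them is homotopic to the attaching map of the cell that contains it. So the Morse presentation is $\cQ$.
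\end{proof}

The third dimension cannot be avoided. For a finite CW-complex $K$ of dimension at most 2, let $\mathcal M(K)$ be the smallest set of presentations that contains the Morse presentations of all regular subdivisions of $K$ and, with each member $\cQ$, those of all regular subdivisions of $K_\cQ$.

\begin{proposition}\label{optimal}
The set $\mathcal M(K)$ omits infinitely many members of every $Q^{**}$-class.
\end{proposition}

\begin{proof}
Consider the fundamental groups of the complexes obtained from $K$ by deleting a set of open 2-cells. Let $\mathcal F(K)$ be the set of isomorphism types of their non-cyclic freely indecomposable free factors. It is finite by the theorems of Grushko and Kurosh.

Deleting $k\geq1$ cells from a subdivided 2-cell has the same effect on the homotopy type as deleting the whole cell and adding $k-1$ circles. So subdivision does not change $\mathcal F(K)$. If $\cQ=\cQ_{K,M}$, then deleting relators from $\cQ$ gives the same group as deleting the corresponding critical cells from $K$. It follows that $\mathcal F(K_\cQ)\subseteq\mathcal F(K)$ for every $\cQ\in\mathcal M(K)$.

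Given $\cP$ and $k\geq2$, let $\cP_k$ be obtained by adding generators $y,z$ and relators $yz^{-1}$, $y^kz^{-k-1}$. Then $\cP_k\eq\cP$. The group $\langle y,z\mid y^k=z^{k+1}\rangle$ has nontrivial centre, so it is freely indecomposable and belongs to $\mathcal F(K_{\cP_k})$. Its quotient by the centre is $\ZZ/k*\ZZ/(k+1)$, which determines $k$. Hence only finitely many $\cP_k$ lie in $\mathcal M(K)$.
\end{proof}

\begin{remark}
In general, the least $r$ in Theorem \ref{complete} has no bound computable from $\cQ$, even for fixed $\cP$. For suitable $n$ and $m$, triviality is undecidable among presentations with $n$ generators and $m$ relators \cite{Ra}. Add $n$ empty relators to such a presentation. If the group is trivial, they can be turned into the generators, and the result is $Q^{**}$-equivalent to $\cP=\langle x\mid x,1,\dots,1\rangle$, with $m$ empty relators. Otherwise it is not. A computable bound would thus decide triviality.
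\end{remark}

\section{Applications to the Andrews--Curtis conjecture}\label{sec:AC}

\subsection{A single test complex}
For the empty presentation, Theorems \ref{main} and \ref{complete} say that the spines of $Y\times Y\times I$ of dimension at most 2 are the 2-polyhedra that 3-deform to a point, and that the Morse presentations of its iterated barycentric subdivisions are the $Q^{**}$-trivializable presentations. We obtain the following.

\begin{corollary}\label{test}
The following statements are equivalent:
\begin{enumerate}
\item[(a)] the Andrews--Curtis conjecture holds;
\item[(b)] every contractible 2-polyhedron is homeomorphic to a spine of $Y\times Y\times I$;
\item[(c)] every balanced presentation of the trivial group is a Morse presentation of $\sd^r(Y\times Y\times I)$ for some $r$.
\end{enumerate}
\end{corollary}

\subsection{Gordon's presentations}
With $[x,y]=xyx^{-1}y^{-1}$, Gordon's potential counterexamples are
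\[
\cG_{n,m,p,q}=\langle x,y\mid x=[x^m,y^n],\ y=[y^p,x^q]\rangle .
\]
Fern\'andez \cite{Fe} trivialized those with $n=m=p=-1$ and $q<0$. The theorem of Shehper et al.\ \cite{Sh} on the Miller--Schupp presentations $\mathrm{MS}(1,w)$ covers $m\in\{-1,2\}$ and $n=\pm1$, for all $p,q$. Part (a) below contains these cases. It also covers $m\in\{-1,2\}$ and $n=\pm2$ for all $p,q$, and gives infinitely many cases for each $m,p\geq3$. The proof is independent of the previous sections. It uses the usual substitution principle: by (1)--(3), one relator may be replaced by any word equal to it modulo the other.

\begin{theorem}
The presentation $\cG_{n,m,p,q}$ can be transformed into $\langle x,y\mid x,y\rangle$ by operations (1)--(3) in each of the following cases:
\begin{enumerate}
\item[(a)] $p$ or $p-1$ equals $kn$ for an integer $k$, and $m^i(m-1)^{|k|-i}$ divides $q$ for some $0\leq i\leq|k|$;
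\item[(b)] $m\in\{-1,2\}$, $q=\pm1$, and $p$ or $p-1$ divides $n$.
\end{enumerate}
For $m\in\{-1,2\}$, the condition on $q$ in (a) always holds.
\end{theorem}

\begin{proof}
Put $s=y^n$ and $t=x^q$. The relations can be written as $sx^ms^{-1}=x^{m-1}$ and $ty^pt^{-1}=y^{p-1}$.

In case (a), the second relation reads $y^{-\varepsilon}=s^{-k}t^{\varepsilon}s^kt^{-\varepsilon}$, where $\varepsilon=1$ if $p=kn$ and $\varepsilon=-1$ otherwise. Conjugate by $s^j$, with $j$ chosen so that $\{j,j-k\}=\{i,i-|k|\}$. We get
\[
y^{-\varepsilon}=\big(s^{j-k}t^{\varepsilon}s^{k-j}\big)\big(s^jt^{-\varepsilon}s^{-j}\big).
\]
By the divisibility assumption, both factors are powers of $x$ modulo the first relation. So the second relation can be replaced by $y=x^d$ for some $d$. The first then becomes $x=1$, and the second $y=1$.

In case (b), the second relation gives $sts^{-1}=y^kt$ if $n=kp$, and $sts^{-1}=ty^k$ if $n=k(p-1)$. As $t=x^{\pm1}$, the first relation is $(sts^{-1})^m=t^{m-1}$. It becomes $t=y^{-2k}$ if $m=2$, and $t=y^k$ if $m=-1$. The second then becomes $y=1$, and the first $x=1$.
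\end{proof}

\begin{remark}
Removing all restrictions on the parameters would settle the Akbulut--Kirby examples. For $\cG_{p,3,p,1}$, the substitution in case (b) turns the first relation into $(yx)^3=x^2$. The change of basis $x=(yzy)^{-1}$ makes it $yzy=zyz$, and modulo this relation the second one is $z^p=y^{p-1}$. This is a variant of an equivalence found in \cite{MMS}.
\end{remark}

\appendix
\section{Homotopic links and disc moves}\label{app}

Here we prove Proposition \ref{homotopy}. Write $\Gamma=\Gamma_N$.

\begin{lemma}\label{arcs}
Let $c,c'$ be as in Proposition \ref{homotopy}. There is a graph $\Gamma'$, obtained from $\Gamma$ by attaching whiskers at finitely many distinct interior points of edges, such that $c$ and $c'$ are related by disc moves in $\Gamma'\times Y$.
\end{lemma}

\begin{proof}
Disc moves are reversible, so it suffices to bring both links to a common form. Fix a subdivision of $\Gamma$ that is a simplicial graph. We attach whiskers as they are needed, always at new points that are not vertices of this subdivision.

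We say that a link in $\Gamma'\times Y$ is in \emph{arc form} if each component is a union
\[
\bigcup_{i\in\ZZ/k}\big(\gamma_i\times t_i\big)\cup\big(z_i\times[t_i,t_{i+1}]\big),\qquad k\geq2,
\]
where $z_i$ is the tip of a whisker, $\gamma_i\subseteq\Gamma'$ is an embedded arc from $z_{i-1}$ to $z_i$, and $[t_i,t_{i+1}]$ is the arc of $Y$ between $t_i$ and $t_{i+1}$. We require that, over the whole link, the tips $z_i$ be distinct and the heights $t_i\in Y$ be distinct. Any such data define a link, since an embedded arc contains no tips other than its ends.

\emph{Step 1: reaching arc form.} If a maximal segment of $c$ lies in $v\times J$ for a branch vertex $v$, push it across a thin triangle into one of the three adjacent squares that contains neither neighbouring segment. If $c$ touches $v\times J$ and returns to the same square, cut off the corner. Now $c$ passes from one square to another whenever it meets these lines. By moves across small triangles inside the squares, replace its segments by fine staircases which meet these lines horizontally, that is, at constant height. Add a small rectangular detour to any entirely horizontal component.

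Each component now consists of alternating horizontal and vertical arcs. Moves across thin rectangles give the horizontal arcs distinct heights, and place the vertical arcs over distinct new points of $\Gamma$. Attach a whisker $\omega$ at each of these points, and push the corresponding vertical arc, with interval of heights $H$, across the disc $\omega\times H$. The link is now in arc form. Do the same for $c'$.

\emph{Step 2: changing the heights.} Let $\tau=[t_i,t_i']$ be a segment in one leg of $Y$ that contains no other height. The disc $\gamma_i\times\tau$ meets the link in $\gamma_i\times t_i$ together with none, one or both of the sides $z_{i-1}\times\tau$ and $z_i\times\tau$. The move across this disc replaces $t_i$ by $t_i'$. Any two ordered configurations of distinct points of $Y$ are connected by such displacements: gather the points on one leg, and reorder them using the other two legs as sidings. So the heights can be prescribed arbitrarily.

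\emph{Step 3: deleting and inserting tips.} Suppose that $k\geq3$ and that $\gamma_i\cup\gamma_{i+1}$ is a tree. It is then a triod, with centre $u$ and legs $\lambda_-,\lambda_0,\lambda_+$ ending at $z_{i-1},z_i,z_{i+1}$. By Step 2, assume that $\tau=[t_i,t_{i+1}]$ lies in one leg of $Y$ and contains no other height. The disc $\lambda_0\times\tau$ meets the link in three of its sides; replace them by $u\times\tau$. Next, $\lambda_+\times\tau$ meets the link in $u\times\tau$, in $\lambda_+\times t_{i+1}$ and possibly in $z_{i+1}\times\tau$. After the move across it the link is again in arc form. The tip $z_i$ has been deleted, and $\gamma_i,\gamma_{i+1}$ have been replaced by $\lambda_-\cup\lambda_+$. The inverse moves insert an unused tip.

\emph{Step 4: reduction.} The \emph{label} of a tip is the edge of the fixed subdivision on which its whisker stands. Insert a new tip on each edge traversed by each $\gamma_i$. Then consecutive labels intersect, and each $\gamma_i$ lies in the tree formed by the labels and whiskers of its two ends. If $k\geq3$ and three consecutive labels have a common vertex, Step 3 deletes the middle tip and preserves this property. Conversely, we may insert a new tip whose label has a vertex in common with both neighbouring labels at once.

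Delete tips for as long as possible. If a component still has $k\geq3$, then no three consecutive labels have a common vertex. So the labels form a cyclically reduced closed edge path. This path is essential, and it is determined by the free homotopy class of the component. If $k=2$, the component is null-homotopic. In this case an insertion followed by a deletion changes the labels $(e,e')$ to $(e',e')$, and then to $(e',e'')$ for any edge $e''$ meeting $e'$. Since $\Gamma$ is connected, we can reach any prescribed pair $(e_0,e_0)$.

We may therefore assume that corresponding components of $c$ and $c'$ have the same cyclic sequence of labels. An insertion followed by a deletion replaces any tip by a new one with the same label. Thus we can make the tips of the two links agree, and then the arcs $\gamma_i$ agree too. By Step 2, we can make the heights agree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{homotopy}]
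Let $\Gamma'$ be given by Lemma \ref{arcs}, and replace $I$ by $[-1,2]$ in the definition of $W(B_N,c)$. In $\widehat\Gamma_N\times[-1,2]$, the square over each edge of $\Gamma$ carries a fin. By Lemma \ref{fins}, replace it by fins on the arcs $w\times[0,1]$, where $w$ runs over the points of that edge at which $\Gamma'$ has a whisker. Then collapse $\Gamma\times[-1,0]$ to $\Gamma\times0$. This shows that
\[
\widehat\Gamma_N\times[-1,2]\cto(\Gamma'\times[0,1])\cup(\Gamma\times[1,2])\quad\text{rel }\Gamma\times2.
\]
Multiply by $Y$, collapse $\Gamma\times Y\times[1,2]$ to $(\Gamma\times Y\times1)\cup(c\times[1,2])$, and absorb $c\times[1,2]$ into the attached discs. Together with Lemma \ref{moves}(c) and (a), this gives
\[
W(B_N,c)\cto W(\Gamma'\times Y,c)\cto W(\Gamma'\times Y,c')\co W(\Gamma\times J,c').\qedhere
\]
\end{proof}

\end{document}
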